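\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{eg}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^{2}}
\newcommand{\HP}{\mathbb{H}P^{2}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Sq}{\mathrm{Sq}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}}{\hfill$\Box$\bigskip}

\begin{document}

\title{\bf Four-manifolds with eleven vertices and minimal triangulations of sums of projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} Lutz conjectured in 2005 that each of $\CP\#\CP$ and $\CP\#\overline{\CP}$ needs twelve vertices for a triangulation. We prove this conjecture. It follows from a lower bound, valid in all dimensions, for manifolds with a non-zero Stiefel--Whitney class. The bound is attained in dimensions 2, 4, 8 and 16; for instance, $\HP\#\HP$ needs exactly twenty vertices. We go on to classify the combinatorial 4-manifolds with at most eleven vertices. Up to pl homeomorphism they are $S^4$, $\CP$, $S^2\times S^2$ and $S^3\times S^1$.
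}

\section{Introduction and results}

Simplicial complexes in this paper are finite. For a complex $K$ we write $V(K)$ for the vertex set, $|K|$ for the underlying polyhedron and $K[W]$ for the subcomplex induced on $W\subseteq V(K)$. The number of $i$-dimensional faces is $f_i$, and $\chi$ is the Euler characteristic. A complex is {\em $3$-neighbourly} if any three vertices form a face. It is a {\em combinatorial $d$-manifold} if all its vertex links are pl $(d-1)$-spheres. Homology and cohomology have coefficients in $\ZZ_2$ unless we say otherwise.

A basic problem is to decide which manifolds can be triangulated with a given number of vertices. In dimension three, Sulanke and Lutz \cite{sl} solved it up to eleven vertices by computer enumeration. In arbitrary dimension the starting point is due to Brehm and K\"uhnel \cite{bk1}.

\begin{prop}\label{pbk}
A combinatorial $d$-manifold which is not a pl sphere has at least $3d/2+3$ vertices. If equality holds, then $d=2k$ with $k\in\{1,2,4,8\}$, and the cohomology ring is $\ZZ_2[x]/(x^3)$ with $\deg x=k$.
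\end{prop}

Let us call a complex attaining this bound a {\em minimal plane}. Arnoux and Marin \cite{am} showed that minimal planes are {\em complementary}: whenever the vertex set is split into two non-empty parts, exactly one part is a face.

For dimension four there are two further results, due to K\"uhnel \cite{k} and to Bagchi and Datta \cite{bd4} respectively.

\begin{prop}\label{pfour}
Let $M$ be a connected combinatorial $4$-manifold with $n$ vertices.
\begin{enumerate}
\item[$(a)$] $\binom{n-4}{3}\geq 10(\chi(M)-2)$, with equality only if $M$ is $3$-neighbourly.
\item[$(b)$] If $M$ is not simply connected and $n\leq 11$, then $M$ is K\"uhnel's $11$-vertex triangulation of $S^3\times S^1$.
\end{enumerate}
\end{prop}

Part $(a)$ allows a simply connected $4$-manifold with second Betti number $b_2=2$ on ten vertices, but K\"uhnel and Lassmann \cite{kl} ruled this out. Lutz then triangulated $S^2\times S^2$ with eleven vertices. For $\CP\#\CP$ and $\CP\#\overline{\CP}$ he reached twelve, and he conjectured that twelve is the minimum \cite[Conjecture 19(e)]{l}. These three manifolds have the same homology groups, so no bound in terms of Betti numbers can prove the conjecture. The same difficulty occurs for surfaces: the torus has a triangulation with seven vertices, while Franklin \cite{f} showed that the Klein bottle has none.

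Our first result accounts for both cases. Here $w_i$ and $\bar w_i$ are the Stiefel--Whitney classes and the dual Stiefel--Whitney classes. They are defined for any closed topological manifold by Wu's formula.

\begin{theo}\label{t1}
Let $M$ be an $n$-vertex triangulation of a closed connected $d$-manifold with $\bar w_a\neq 0$ for some $a>0$. Let $k$ be the least positive integer with $H^k(M)\neq 0$. If $H^k(M)$ is not spanned by $w_k$, then
$$n\;\geq\; 2d+4+(a-k)\;\geq\;2d+4.$$
\end{theo}

The hypothesis on $H^k(M)$ cannot be dropped, as the minimal planes show. To obtain equality we use a notion of Bagchi and Datta \cite{bd1,bd2}. For a finite set $A$, let $\partial A$ be the complex of its proper subsets.

\begin{defn}{\rm
An {\em amicable partition} of a $2k$-dimensional minimal plane splits its vertices into three $k$-faces $A$, $B$, $C$ with $\Lk(A)=\partial B$, $\Lk(B)=\partial C$ and $\Lk(C)=\partial A$.}
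\end{defn}

\begin{eg}\label{e1}{\rm
Amicable partitions exist in all four dimensions. The $6$-vertex real projective plane visibly has one, and so does the $9$-vertex $\CP$ (see \cite{bd1}). They occur in the $15$-vertex complexes of Brehm and K\"uhnel \cite{bk2}, which triangulate $\HP$ by a theorem of Gorodkov \cite{go}. They also occur in Gaifullin's $27$-vertex complexes $K_2$ and $K_3$. For the last two cases see \cite[Section 1]{ga}.}
\end{eg}

A connected sum of two minimal planes along a facet has $4k+5$ vertices, while Proposition \ref{pbk} gives the lower bound $3k+4$. We find the exact value.

\begin{theo}\label{t2}
Let $M_1$ and $M_2$ be $2k$-dimensional minimal planes having amicable partitions. For any choice of orientations, the least number of vertices in a triangulation of $|M_1|\#|M_2|$ is $4k+4$. In particular, this number is $12$ for $\CP\#\CP$ and $\CP\#\overline{\CP}$, and it is $20$ for $\HP\#\HP$ and $\HP\#\overline{\HP}$.
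\end{theo}

Thus Lutz's conjecture is true, and the case $k=1$ is Franklin's bound for the Klein bottle. Our last result solves the classification problem in dimension four up to eleven vertices, pl structures included.

\begin{theo}\label{t3}
A combinatorial $4$-manifold with at most $11$ vertices is pl homeomorphic to the standard $S^4$, $\CP$, $S^2\times S^2$ or $S^3\times S^1$.
\end{theo}

All four manifolds occur, with $6$, $9$, $11$ and $11$ vertices respectively (see \cite{l}). The case of homotopy spheres is due to Bagchi and Datta, who treated ten vertices in \cite{bd2} and twelve in \cite{bd3}.

\begin{remark}{\rm
The proofs grow out of the ideas of \cite{bd2}: complementarity, and the passage from a facet to the subcomplex induced on the remaining vertices (Lemma 3.1 of that paper, credited there to K\"uhnel). The second idea shows that one half of complementarity holds in every manifold with intermediate homology: no two faces cover the vertex set. That half places the deleted join of the manifold in $S^{n-2}$, where a theorem of Thom applies. For an arbitrary complex one only has $S^{n-1}$, and the dimension gained is exactly what excludes eleven vertices.}
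\end{remark}

\begin{remark}{\rm
For $k=8$, Theorem \ref{t2} gives $36$ vertices. Gaifullin conjectured that his complexes triangulate the octonionic projective plane. We do not address that question, so for sums of two octonionic planes we claim only the lower bound.}
\end{remark}

\section{Preliminaries and Definitions.}

For collapses, regular neighbourhoods and handles we follow \cite{rs}. In dimensions at most four we pass freely between pl and smooth structures.

Let $M$ triangulate a closed $d$-manifold, and let $V(M)=W\sqcup W'$ with both parts non-empty. Then $|M|\setminus|M[W]|$ deformation retracts onto $|M[W']|$. Hence Lefschetz duality gives
\begin{equation}\label{dual}
H_i(M[W'])\cong H^{d-i}(M,M[W]).
\end{equation}
Under Poincar\'e duality, the image of $H_i(M[W'])$ in $H_i(M)$ corresponds to the kernel of $H^{d-i}(M)\to H^{d-i}(M[W])$. If $M$ is combinatorial, then $|M|$ is the union of regular neighbourhoods of $|M[W]|$ and $|M[W']|$ which meet along their common boundary.

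Let $Q=1+Q^1+Q^2+\cdots$ be the inverse of the total Steenrod square. The operations $Q^a$ are stable, raise degree by $a$ and obey the Cartan formula. On a closed connected $d$-manifold, Wu's formula reads
\begin{equation}\label{wu}
Q^ax=\bar w_a\,x\quad\mbox{for all } x\in H^{d-a}.
\end{equation}

We shall use the following three results.

\begin{prop}[Thom \cite{t}]\label{pthom}
If a compact polyhedron $P$ embeds in $S^N$, then $Q^a$ vanishes on $H^r(P)$ whenever $a>0$ and $r+2a\geq N$.
\end{prop}

(Alexander duality turns this operation into the transpose of $\Sq^a$ on $\widetilde H^{N-r-a-1}(S^N\setminus P)$, and $N-r-a-1<a$.)

\begin{prop}[Bagchi and Datta \cite{bd3}]\label{pseven}
Every $\ZZ_2$-acyclic complex on at most seven vertices is collapsible. A combinatorial $d$-manifold with at most $d+8$ vertices and the $\ZZ_2$-homology of a sphere is a pl sphere.
\end{prop}

For a knot $K\subseteq S^3$ and an integer $m$, let $S^3_m(K)$ be the oriented result of $m$-surgery on $K$. It bounds the {\em trace} $T_m(K)$, which is a $4$-ball with a $2$-handle attached along $K$ with framing $m$. Write $U$ for the unknot. Then $T_m(U)$ is the disc bundle over $S^2$ with Euler number $m$.

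\begin{prop}[Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{kmos}]\label{pknot}
If there is an orientation-preserving diffeomorphism $S^3_m(K)\cong S^3_m(U)$, then $K=U$.
\end{prop}

The cases $m=0$ and $m=\pm1$ are earlier theorems of Gabai \cite{gab} and of Gordon and Luecke \cite{gl}.

\section{Manifolds with a non-zero Stiefel--Whitney class.}

In this section $M$ is an $n$-vertex triangulation of a closed connected $d$-manifold, and $H^i(M)\neq0$ for some $i$ with $0<i<d$. Let $k$ be the least such $i$, and put $V=V(M)$ and $X=|M|$.

\begin{lemma}\label{l3.1}
No two faces of $M$ cover $V$.
\end{lemma}

\begin{pf}
Let $\sigma$ be a face. Then $H^{d-k}(M[\sigma])=0$, so by duality $H_k(M[V\setminus\sigma])$ maps onto $H_k(M)\neq0$. Therefore $V\setminus\sigma$ is not contained in a face.
\end{pf}

We model the join $X*X$ as the set of pairs $(u,v)$ of non-negative vectors in $\RR^V$ such that $\|u\|_1+\|v\|_1=1$ and each of the two supports is a face or is empty. The {\em deleted join} $J$ consists of the pairs with disjoint supports. Let $\Delta$ be the set of pairs with $u=v$, and let $\iota$ be the involution $(u,v)\mapsto(v,u)$.

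By Lemma \ref{l3.1}, $M$ extends to a complementary complex on $V$, and the deleted join of such a complex is a Bier sphere of dimension $n-2$ (see \cite{m}). This explains the next lemma, which we prove directly.

\begin{lemma}\label{l3.2}
The polyhedron $J$ embeds in $S^{n-2}$.
\end{lemma}

\begin{pf}
Identify $(u,v)\in J$ with the vector $u-v$, which has norm $1$ and determines $u$ and $v$. Let ${\bf 1}$ be the all-one vector. Suppose that $f-\lambda g=c{\bf 1}$, where $f,g\in J$, $\lambda\geq0$ and $c\in\RR$.

If $c>0$, then at every vertex $f$ is positive or $g$ is negative. So two faces cover $V$, contrary to Lemma \ref{l3.1}. The case $c<0$ is symmetric. Thus $f=\lambda g$, and comparing norms gives $\lambda=1$.

It follows that the points of $J$ have non-zero images in $\RR^V/\RR{\bf 1}\cong\RR^{n-1}$, and that these images lie on distinct rays. Radial projection is then a continuous injection of the compact space $J$ into $S^{n-2}$.
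\end{pf}

\begin{lemma}\label{l3.3}
Every class in the kernel of $H^*(X*X)\to H^*(J)$ is fixed by $\iota$.
\end{lemma}

\begin{pf}
For $(u,v)\notin\Delta$, let $z$ be the coordinatewise minimum of $u$ and $v$. The pair $(u-sz,v-sz)$ is non-zero for $0\leq s\leq1$. Normalising it defines a deformation retraction of $(X*X)\setminus\Delta$ onto $J$. So the kernel in question is the image of $H^*(X*X,(X*X)\setminus\Delta)$.

The compact set $\Delta\cong X$ lies in the open subset $X\times X\times(0,1)$ of the join. This subset is an $\iota$-invariant manifold of dimension $2d+1$. Excision and Lefschetz duality give
$$H^r(X*X,(X*X)\setminus\Delta)\cong H_{2d+1-r}(\Delta).$$
With coefficients in $\ZZ_2$, this isomorphism commutes with $\iota$. Since $\iota$ fixes $\Delta$ pointwise, it acts trivially on both sides.
\end{pf}

\begin{lemma}\label{l3.4}
Let $x\in H^p(X)$ and $y\in H^q(X)$, and let $p,q,a>0$. If the tensor $\sum_{i=0}^a Q^ix\otimes Q^{a-i}y$ is not symmetric, then $n\geq p+q+2a+4$.
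\end{lemma}

\begin{pf}
The join is homotopy equivalent to the suspension of $X\wedge X$. Its reduced cohomology is therefore $\widetilde H^*(X)\otimes\widetilde H^*(X)$, with degrees raised by one, and $\iota$ interchanges the factors. Let $\xi\in H^{p+q+1}(X*X)$ correspond to $x\otimes y$. By stability and the Cartan formula, $Q^a\xi$ corresponds to the tensor in the statement.

By Lemma \ref{l3.3}, the restriction of $Q^a\xi$ to $J$ is non-zero. So $Q^a$ does not vanish on $H^{p+q+1}(J)$. Lemma \ref{l3.2} and Proposition \ref{pthom} now give $p+q+1+2a<n-2$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t1}]
Taking $x=1$ in (\ref{wu}) shows that $\bar w_d=0$. Hence $k\leq a<d$, and the lemmas of this section apply. Let $\omega$ generate $H^d(X)$. By (\ref{wu}) and Poincar\'e duality, there is $x\in H^{d-a}(X)$ with $Q^ax=\omega$.

We have $\bar w_k=w_k$, because $H^i(X)=0$ for $0<i<k$. This class does not span $H^k(X)$, so there is a non-zero $y\in H^{d-k}(X)$ with $\bar w_k\,y=0$. By (\ref{wu}), $Q^ky=0$. For every other $i>0$ the group $H^{d-k+i}(X)$ is zero, so $Q^iy=0$ as well.

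The tensor of Lemma \ref{l3.4} is therefore $\omega\otimes y$. It is not symmetric, since $y$ has degree less than $d$. Hence $n\geq(d-a)+(d-k)+2a+4$.
\end{pf}

\section{Sums of two projective planes.}

We form the connected sum along a ball with $2k+2$ vertices, one more than a facet has. The amicable partitions ensure that the result is a simplicial complex.

\begin{lemma}\label{l4.1}
Let $M_1$ and $M_2$ be as in Theorem $\ref{t2}$. For any choice of orientations, $|M_1|\#|M_2|$ has a combinatorial triangulation with $4k+4$ vertices.
\end{lemma}

\begin{pf}
Let $A_i,B_i,C_i$ be an amicable partition of $M_i$. The star of $A_i$ is the $2k$-ball $A_i*\partial B_i$, whose boundary is $\Sigma_i=\partial A_i*\partial B_i$. Delete all the faces containing $A_i$ from $M_i$, and call the result $N_i$. This is a manifold with boundary $\Sigma_i$, and it still has $3k+3$ vertices.

Consider a face of $N_i$ which is contained in $A_i\cup B_i$ but is not in $\Sigma_i$. It does not contain $A_i$, so it contains $B_i$. All the vertices of $\Lk(B_i)$ lie in $C_i$, so the face is $B_i$ itself. Thus
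$$N_i[A_i\cup B_i]=\Sigma_i\cup\{B_i\}.$$

Now identify $A_1$ with $B_2$ and $B_1$ with $A_2$, by arbitrary bijections. This identifies $\Sigma_1$ with $\Sigma_2$. The face $B_1$ of $N_1$ corresponds to the non-face $A_2$ of $N_2$, and the face $B_2$ of $N_2$ corresponds to the non-face $A_1$ of $N_1$. So $N_1$ and $N_2$ meet exactly in their common boundary. Their union triangulates a connected sum and has $2(3k+3)-(2k+2)=4k+4$ vertices.

Composing one of the bijections with a transposition reverses the orientation of the gluing map. Hence both connected sums are obtained.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t2}]
By Proposition \ref{pbk}, the connected sum has $H^i=0$ for $0<i<k$, and $H^k$ has a basis of two classes with non-zero squares. So the Wu class of degree $k$ is non-zero, and it equals $w_k=\bar w_k$. A single class cannot span $H^k$. Theorem \ref{t1}, with $a=k$ and $d=2k$, therefore gives the lower bound $4k+4$. Lemma \ref{l4.1} shows that it is attained. The particular cases come from Example \ref{e1}.
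\end{pf}

\section{Eleven-vertex four-manifolds.}

Theorem \ref{t1} will limit the possible intersection forms. To determine the pl types, we cut the manifold into two pieces whose spines have at most seven vertices. We begin with two consequences of Proposition \ref{pseven}.

\begin{lemma}\label{l5.1}
Let $L$ be a complex on at most seven vertices, and let $q\geq1$. If $H_i(L)=0$ for all $i>q$, then $L$ collapses to a complex of dimension at most $q$.
\end{lemma}

\begin{pf}
Add to $L$ all the subsets of $V(L)$ of size at most $q+1$. The reduced homology of the new complex is concentrated in degree $q$, and its $q$-cycles are spanned by the boundaries of the $(q+2)$-sets. As long as one such boundary is non-zero in homology, add the corresponding set as a face. Each addition lowers $\dim H_q$ by one and leaves the other groups unchanged. We end with a $\ZZ_2$-acyclic complex $Y\supseteq L$ which has the same faces as $L$ in dimensions $\geq q+2$.

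By Proposition \ref{pseven}, $Y$ is collapsible. An elementary collapse may be interchanged with a following one of higher dimension, so we may take the collapses in order of non-increasing dimension. Then the steps which remove pairs $\tau\subset\sigma$ with $\dim\sigma>q$ come first, and they remove all the faces of dimension greater than $q$.

Carry out these steps in $L$, skipping those with $\sigma\notin L$. A skipped step has $\dim\tau=q$, so it involves no face of $L$ of dimension greater than $q$. Hence at each stage, the surviving faces of $L$ of dimension greater than $q$ also survive in $Y$. It follows that a face $\tau$ which is free in $Y$ is free in $L$ when its turn comes. At the end no face of dimension greater than $q$ remains.
\end{pf}

\begin{lemma}\label{l5.2}
Let $L$ be a subcomplex of a combinatorial $4$-manifold. If $L$ has at most seven vertices and the $\ZZ_2$-homology of $S^2$, then its regular neighbourhood is the trace of a knot.
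\end{lemma}

\begin{pf}
Collapsing does not change the regular neighbourhood, so by Lemma \ref{l5.1} we may assume that $\dim L=2$. Delete one triangle of the non-zero $2$-cycle of $L$, keeping its edges. What remains is $\ZZ_2$-acyclic, hence collapsible, so its regular neighbourhood is a $4$-ball. In the handle decomposition given by the second derived subdivision \cite[Chapter 6]{rs}, restoring the triangle attaches a single $2$-handle.
\end{pf}

\begin{lemma}\label{l5.3}
A simply connected combinatorial $4$-manifold $M$ with $b_2=1$ and at most $12$ vertices is pl homeomorphic to $\CP$.
\end{lemma}

\begin{pf}
Let $\sigma$ be a facet. The complex $M[V(M)\setminus\sigma]$ has at most seven vertices, and by (\ref{dual}) it has the homology of $S^2$. By Lemma \ref{l5.2}, $|M|$ is the union of a trace $T_m(K)$ and a $4$-ball. Thus $S^3_m(K)\cong S^3$. This forces $m=\pm1$, and then $K=U$ by Proposition \ref{pknot}. Capping $T_{\pm1}(U)$ with a ball gives $\CP$.
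\end{pf}

For $b_2=2$ we cut along a $2$-sphere instead of a facet. Call a set $\tau$ of four vertices of $M$ {\em essential} if $\partial\tau\subseteq M$ and the class of $\partial\tau$ in $H_2(M)$ is non-zero. Such a set is not a face, so $M[\tau]=\partial\tau$.

\begin{lemma}\label{l5.4}
Let $M$ be a simply connected combinatorial $4$-manifold with $b_2=2$ and at most $11$ vertices. If every vertex has at least six neighbours, then $M$ has an essential set.
\end{lemma}

\begin{pf}
Here $\chi(M)=4$. By Proposition \ref{pfour}$(a)$, either $M$ has eleven vertices, or it has ten and is $3$-neighbourly. In the latter case every $2$-cycle is a sum of cycles $\partial\tau$, and we are done. So assume that $f_0=11$.

Let $e$ be the number of non-edges. Let $t$ be the number of missing triangles, that is, minimal non-faces of size three. The Dehn--Sommerville equations give
$$f_2=4f_1-10f_0+10\chi(M)=150-4e.$$
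So exactly $15+4e$ triples are non-faces. The number $\delta_v$ of non-edges at a vertex $v$ is at most four. Hence the number of triples containing a non-edge is at least
$$9e-\sum_v\binom{\delta_v}{2}\;\geq\;9e-\frac32\sum_v\delta_v\;=\;6e.$$
Therefore $t\leq15-2e$. The average number of non-edges and missing triangles contained in a set of seven vertices is thus
$$\frac{21}{55}\,e+\frac{7}{33}\,t\;\leq\;\frac{35}{11}-\frac{7e}{165}\;<\;4.$$
Choose a set $W$ of seven vertices which contains at most three of them.

Let $Y$ consist of the subsets of $W$ which contain no non-edge and no missing triangle. Then $Y$ and $M[W]$ have the same $2$-skeleton. We claim that $H_2(Y)=0$. This is clear if $Y$ is a simplex. Otherwise the Alexander dual $Y^\vee=\{F\subseteq W: W\setminus F\notin Y\}$ is a union of at most three simplices. By the nerve theorem it is homotopy equivalent to a complex on at most three vertices, so $H^2(Y^\vee)=0$. Since $W$ has seven elements, Alexander duality gives $H_2(Y)\cong H^2(Y^\vee)$, and the claim follows. So every $2$-cycle of $M[W]$ is a sum of cycles $\partial\tau\subseteq M$.

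Suppose that $M$ has no essential set. Then $H_2(M[W])$ maps to zero in $H_2(M)$. The same is true of $H_2(M[W'])$, where $W'$ is the set of the four remaining vertices. But then $H^2(M)\to H^2(M[W'])$ is zero, so by duality $H_2(M[W])$ maps onto $H_2(M)\neq0$. This is a contradiction.
\end{pf}

\begin{lemma}\label{l5.5}
Let $\tau$ be an essential set in a combinatorial $4$-manifold with at most $11$ vertices. Then the sphere $\partial\tau$ is locally flat.
\end{lemma}

\begin{pf}
A surface subcomplex of a combinatorial $4$-manifold is locally flat away from its vertices. Let $v\in\tau$. The cycle $C=\partial(\tau\setminus\{v\})$ is an induced subcomplex of the $3$-sphere $\Lk(v)$, which has at most ten vertices. So the complement of $C$ deformation retracts onto a complex with at most seven vertices.

By Alexander duality this complex has the homology of a circle. By Lemma \ref{l5.1} it collapses to a graph. The group of the knot $C$ is therefore free, and hence infinite cyclic. By the unknotting theorem (see \cite{r}), $C$ is unknotted.
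\end{pf}

\begin{lemma}\label{l5.6}
Let $M$ be a simply connected combinatorial $4$-manifold with at most $11$ vertices. If its integral intersection form is even of rank two, then $M$ is pl homeomorphic to $S^2\times S^2$.
\end{lemma}

\begin{pf}
Suppose that a vertex has only five neighbours. They do not form a face, since $M$ is not the boundary of a simplex. So the star of the vertex may be replaced by a single facet without changing the pl type. We may therefore assume that every vertex has at least six neighbours.

Lemma \ref{l5.4} gives an essential set $\tau$. Orient $M$. By Lemma \ref{l5.5} and \cite{w}, a regular neighbourhood $E$ of $\partial\tau$ is a disc bundle $T_m(U)$. Its Euler number $m$ is a self-intersection number, so it is even.

The restriction $H^2(M)\to H^2(\partial\tau)$ is onto. Hence (\ref{dual}) and the exact sequence of the pair show that $M[V(M)\setminus\tau]$ has the homology of $S^2$. This complex has at most seven vertices. By Lemma \ref{l5.2},
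$$|M|=E\cup T_{m'}(K)$$
for some knot $K$ and some integer $m'$. As oriented manifolds, $S^3_{m'}(K)\cong-\partial E\cong S^3_{-m}(U)$. Comparing first integral homology groups gives $|m'|=|m|$. An even unimodular form of rank two has signature zero, so additivity of the signature gives $m'=-m$. Now Proposition \ref{pknot} shows that $K=U$.

\medskip
\noindent{\em Case} 1: $m=0$. Then $|M|$ is the union of two copies of $S^2\times D^2$. By Gluck \cite{glu}, the gluing map is isotopic to one which permutes the spheres $S^2\times\{z\}$, $z\in S^1$. So $|M|$ is an $S^2$-bundle over $S^2$. Its form is even, so it is $S^2\times S^2$.

\medskip
\noindent{\em Case} 2: $m\neq0$. Turn the handles of $T_{-m}(U)$ upside down. Then $|M|$ is obtained from $E$ by attaching a $2$-handle and a $4$-ball. The attaching circle $\gamma$ is the core of the surgery solid torus in $S^3_{-m}(U)$. Its exterior is the exterior of the unknot, so $\gamma$ is a core of a genus one Heegaard splitting of the lens space $\partial E$.

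By Bonahon \cite{b}, the Heegaard torus of a lens space is unique up to isotopy. One such torus is the preimage of the equator under the circle bundle $\partial E\to S^2$, and both of its cores are fibres. So $\gamma$ is isotopic to a fibre, that is, to a meridian of the unknot defining $E$.

Consequently $|M|$ is described by a Hopf link with framings $m$ and $l$, for some integer $l$. Both framings are even, and unimodularity gives $ml-1=\pm1$. Hence $l=0$. A Hopf link with framing zero on one component and an even framing on the other describes $S^2\times S^2$ (see \cite{gs}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{t3}]
Let $M$ be a combinatorial $4$-manifold with at most eleven vertices. It is connected, since each component needs six vertices. By Proposition \ref{pfour}$(b)$, we may assume that it is simply connected. Proposition \ref{pfour}$(a)$ then gives $10b_2\leq35$, so $b_2\leq3$.

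If $b_2=0$, then $M$ is a pl sphere by Proposition \ref{pseven}. If $b_2=1$, then Lemma \ref{l5.3} applies.

Let $b_2\geq2$. If $\bar w_2\neq0$, then Theorem \ref{t1} with $a=k=2$ would require twelve vertices. So $w_2=\bar w_2=0$, and the intersection form is even. Its reduction modulo $2$ is then alternating and non-degenerate, so its rank is even. Thus $b_2=2$, and Lemma \ref{l5.6} completes the proof.
\end{pf}

\end{document}
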